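# Probabilistic $k$-Center Between Two and Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probabilistic $k$-center problem in general metric spaces, where $k$ is part of the input and the objective is the $L_p$-norm of the largest distance of a random point to its nearest center. For deterministic points the best possible approximation ratio is $2$. For large $p$, the best known ratio tends to $3$ even for a single random point, a case that coincides with clustering under $p$-th powers of distances. We show that neither value is the right one. We give a polynomial time algorithm that opens at most $k$ centers and has ratio $2.98+O(1/p)$. This improves the approximation factor for $(k,p)$-clustering from $(3^p+1)/2+\varepsilon$ to $O(2.98^p)$. Under the Small-Set Expansion Hypothesis, we prove that ratio $2$ is unattainable for every $p$, including the expected maximum distance, and that for large $p$ the ratio is at least $(1+\sqrt{13})/2-o(1)\approx2.30$. We also determine the limiting ratio exactly for a range of exponentially small violations of the budget $k$.

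## 1 Introduction

The probabilistic $k$-center problem asks for $k$ centers that minimize the expected maximum distance from independent random points to their nearest centers (see Definition 1). For $k=1$ this is the probabilistic smallest enclosing ball problem. Krivošija and Munteanu [14] approximated it in time linear in the dimension, and proposed studying higher moments of the maximum distance. We consider all moments, and we let $k$ be part of the input.

Without uncertainty, ratio $2$ can be achieved in every metric space, and any smaller constant is NP-hard [8, 10]. The basic question is whether uncertainty changes this number.

For high moments there are two natural guesses. The first is $2$: high moments resemble a worst case, and ratio $2+o(1)$ is easy to obtain with one percent more centers. The second is $3$: this is the limit of the best known algorithm, and it is the correct limit when centers may not be placed at the locations of the points. We refute the second guess unconditionally, and the first under the Small-Set Expansion Hypothesis (SSEH) [20].

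### 1.1 Related work

**Probabilistic clustering.** Cormode and McGregor [5] introduced the problem and gave bicriteria approximations. Guha and Munagala [9] achieved a constant ratio with $k$ centers; see also [6]. In Euclidean space there are approximation schemes for $k=1$ [16, 14] and for fixed $k$ [11, 7]. We are not aware of an earlier lower bound above $2$ for the problem of Definition 1.

**Powers of distances.** In $(k,p)$-clustering one minimizes a weighted sum of $p$-th powers of distances. Byrka et al. [2] obtained the factor $(3^p+1)/2+\varepsilon$. If the admissible centers need not include the clients, it is NP-hard to beat $1+(3^p-1)/e$ (see [12, 2]). We treat the standard setting, in which centers may be opened at clients. Hardness for unrestricted centers and $p\in\{1,2\}$ was studied in [4].

**Techniques.** Our algorithm starts from the filtering of Lin and Vitter [15], processing small radii first as in [19, 3]. Replacing an expected maximum by a truncated sum is standard, cf. [9]. Serving two representatives by a shared facility is reminiscent of [17]. Our lower bounds rest on a theorem of Raghavendra, Steurer and Tulsiani [21].

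### 1.2 Our contributions and outline

- In Section 2 we give an algorithm with ratio $2.98\cdot C^{1/p}$ for an absolute constant $C$ (Theorem 6). For $(k,p)$-clustering this is a factor $O(2.98^p)$, exponentially better than the previous one. The main new idea is a second, delayed round of filtering that gives points a backup center.
- In Section 3 we show under SSEH that for large $p$ no ratio below $(1+\sqrt{13})/2-o(1)$ is possible (Theorem 9).
- With $(1+b^{-p})k$ centers, where $1<b\le(1+\sqrt{13})/4$, the best ratio tends to exactly $2b$ under SSEH (Theorems 3 and 9). Plain filtering is thus asymptotically optimal in this range.
- For every $p\ge1$, some ratio strictly larger than $2$ is hard under SSEH (Theorem 10). So already the expected maximum is harder to approximate than deterministic $k$-center.

We do not determine the exact threshold for $k$ centers. The constant $C$ is large and has not been optimized, so the algorithm is an improvement only for large $p$. All proofs are in Appendix A.

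### 1.3 General notation

Let $(V,d)$ be a finite metric space and $d(v,S)=\min_{s\in S}d(v,s)$. The symbol $\bot$ stands for an absent point, and $d(\bot,S)=0$. We write $\mathbf 1[\mathcal E]$ for the indicator of $\mathcal E$. Throughout, $p\geq 1$ is a fixed integer.

**Definition 1** (probabilistic $k$-center). The input consists of $(V,d)$, an integer $k\ge1$, and the distributions of independent random variables $X_1,\dots,X_n\in V\cup\{\bot\}$. The task is to find $S\subseteq V$ with $|S|\le k$ that minimizes
$$\operatorname{cost}_p(S)=\mathbb E\Big[\max_i d(X_i,S)^p\Big].$$
We denote the minimum by $\mathrm{OPT}^p$. A set $S$ has *ratio* $\rho$ if $\operatorname{cost}_p(S)\le(\rho\cdot\mathrm{OPT})^p$.

Let $w_v=\sum_i\Pr[X_i=v]$. For $n=1$ the cost equals $\sum_vw_v\,d(v,S)^p$, so this case is $(k,p)$-clustering.

## 2 An algorithm for high moments

### 2.1 Relaxation and filtering

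For $T\ge0$, let $\mathrm{LP}(T)$ be the minimum of $\sum_vw_v\Lambda_v$, where
$$\Lambda_v=\sum_{f\in V}x_{vf}\,d(v,f)^p\,\mathbf 1[d(v,f)>T],$$
subject to $\sum_fx_{vf}=1$, $0\le x_{vf}\le y_f$ and $\sum_fy_f\le k$. Let $\Lambda=\min_T(T^p+\mathrm{LP}(T))$. The minimum is attained at $0$ or at a pairwise distance, so $\Lambda$ can be computed in polynomial time.

**Lemma 2.** We have $\Lambda\le4\,\mathrm{OPT}^p$. Moreover, for all $S$ and $\tau\ge0$,
$$\operatorname{cost}_p(S)\le\tau^p+\sum_vw_v\,d(v,S)^p\,\mathbf 1[d(v,S)>\tau].$$

If $\Lambda=0$, at most $k$ points have positive weight, and we open them. Otherwise we fix $T=\Lambda^{1/p}$ and an optimal solution $(x,y)$ of $\mathrm{LP}(T)$. Since $\mathrm{LP}$ is non-increasing, $\sum_vw_v\Lambda_v\le\Lambda$. The argument of [15] now gives the following bound, which Section 3 matches.

**Theorem 3.** For $0<\eta\le1$ one can compute in polynomial time at most $(1+\eta)k$ centers with ratio $2(12/\eta)^{1/p}$. For $\eta=b^{-p}$ this is $2b\cdot12^{1/p}$.

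### 2.2 Primary and secondary centers

To meet the budget exactly, we first open too many centers and then close a few at random. Closing is cheap when the centers are well separated. But then some points lie at nearly the largest affordable distance from their center, and they need a second center in case the first one closes. We open these second centers with a delay, so that only points of much larger radius use them as their first center.

Define
$$\sigma_v=(10^4\Lambda_v)^{1/p},\qquad r_v=\max\{T,\sigma_v\},\qquad c_v=(\sigma_v/r_v)^p\le1.$$
Both $r_v$ and $c_v$ are non-decreasing in $\sigma_v$. (Rounding $T$ and $\sigma_v$ up to nearby rationals affects only absolute constants.) We use the parameters
$$\alpha=2.98,\quad\beta=2.15,\quad\theta=1.22,\quad G=1.94,\quad L=3.63,$$
which satisfy $L\le\alpha\theta$ and $L\le\alpha G-\beta$.

**Algorithm 1** (filtering with backups). Every $v\in V$ has a first test at time $r_v$ and a second test at time $Gr_v$. Run the tests in order of time, breaking ties by increasing $\sigma_v$.

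*First test of $v$.* If there is a primary center $h$ with $d(v,h)\le\alpha r_v$, or a secondary center $h$ with $d(v,h)\le\alpha r_v-\beta r_h$, make one such $h$ the *server* of $v$. Otherwise $v$ becomes a *primary center* and is its own server.

*Second test of $v$.* If the server of $v$ is primary and none of the following holds, then $v$ becomes a *secondary center*.

- (B1) Some center $i$ satisfies $d(v,i)\le r_v+\max\{r_v,r_i\}$.
- (B2) Some primary center $i$ satisfies $d(v,i)\le Lr_v$ and $r_i\ge1.15\,r_v$.
- (B3) At least three primary centers lie within distance $Lr_v$ of $v$.

Let $H$ be the resulting set of centers. By (B1), no center is both primary and secondary. The server $h$ of $v$ satisfies $d(v,h)\le\alpha r_v$ and $\sigma_h\le\sigma_v$.

### 2.3 Closing centers

If $|H|>k$, the fractional assignments of the centers overlap. We turn the overlaps into *moves*. A move $M$ involves two centers and acts in one of two ways:

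- It closes one of them, and the other is its *replacement*.
- It *merges* them: it closes both and opens one point $f$, which is the replacement of both.

A move is of the *first kind* if it closes a primary center, and of the *second kind* otherwise. For a center $h$ closed by $M$, let $R_M(h)$ be the distance from $h$ to its replacement.

**Lemma 4.** One can compute in polynomial time a family of moves with weights $\lambda_M>0$, and a number $z_M(h)\ge1$ for each center $h$ closed by $M$, with the following properties. We abbreviate $z=z_M(h)$ and $R=R_M(h)$.

- (a) $\sum_M\lambda_M\ge(|H|-k)/2$.
- (b) If $h$ is primary, then $z\ge\theta$, $R\le(\alpha z-2)r_h$ and $R\le(Lz-\alpha)r_h$.
- (c) If $h$ is secondary, then $R\le(\beta+\alpha G(z-1))r_h$. If moreover $M$ is of the first kind, then $R=zr_h$.
- (d) If $M$ merges primary centers $h$ and $i$, then $R=zr_h\ge1.3088\max\{r_h,r_i\}$ and $R_M(i)\le1.28R$.
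- (e) For each $h$, the sum of $\lambda_Mz_M(h)^p$ over the moves that close $h$ is at most $10^{-4}c_h$ for the first kind, and at most $3\cdot10^{-4}$ for the second kind.

**Algorithm 2** (rounding).

1. Compute $H$ by Algorithm 1. If $|H|\le k$, return $H$.
2. Choose the kind of move with the larger total weight.
3. Sample each move of this kind independently with probability $\pi_M=80\lambda_M$.
4. Discard a sampled move if one of its two centers is closed by another sampled move.
5. Apply the remaining moves to $H$ and return the resulting set $S$.

By (e), $\pi_M<1$. Step 4 ensures that the replacements of all applied moves belong to $S$. The next lemma shows that every point can afford the risk of losing its server.

**Lemma 5.** For every $v\in V$, the variable $Y_v=d(v,S)^p\,\mathbf 1[\text{the server of }v\text{ is closed}]$ satisfies $\mathbb E[Y_v]\le3(\alpha\sigma_v)^p$.

Combining the lemmas gives our upper bound.

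**Theorem 6.** There is an absolute constant $C$ such that, with probability at least $2/5$, Algorithm 2 returns at most $k$ centers with
$$\operatorname{cost}_p(S)\le C\cdot2.98^p\cdot\mathrm{OPT}^p.$$
Its running time is polynomial.

The cost of a solution can be evaluated in polynomial time, so independent repetitions amplify the success probability.

## 3 Lower bounds

By Theorem 3, a lower bound above $2$ for large $p$ must come from a very small fraction of the centers. In our instances, a good solution starts from $N$ obvious centers and saves about a $1/q$ fraction of them. The difficulty is to decide where to save. We encode this decision by the following consequence of [21].

**Lemma 7.** Assume SSEH. For every $\xi>0$ there is $\kappa\in(0,1)$ such that the following holds for all $\tau\in(0,1)$ and integers $q\ge(2/\tau)^{1/\kappa}$. Given a set $U$ and a distribution $\nu_u$ on $U$ for each $u\in U$, it is NP-hard to distinguish these cases.

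- *Yes:* There are $A\subseteq B\subseteq U$ with $|A|\ge\kappa|U|/q$, $|B|\le2|U|/q$, and $\nu_u(B)\ge\kappa$ for all $u\in A$.
- *No:* For every $\varphi:U\to[0,1]$ of average value at most $q^{-\xi}$, at most $|U|/q^2$ elements $u$ satisfy $\mathbb E_{\nu_u}[\varphi]>\tau$.

Each obvious center will be surrounded by *inner* and *outer* points. The outer points of a closed center need help from other centers, which could give it by moving outwards. The inner points make it too expensive to move more than a few centers.

**Lemma 8.** Assume SSEH. For every $\xi>0$ there are $\kappa,\delta\in(0,1)$ with the following property. Let $b\in(1,2]$ be rational, let $s=2b-1$, and let $m\ge1$ and $q\ge\max\{1/\delta,(4m)^{1/\kappa}\}$ be integers. Given a metric space of diameter at most $6$, integers $k\le N$, and two random points $I$ and $O$, it is NP-hard to distinguish these cases.

- *Yes:* Some $S$ with $|S|\le k$ satisfies $d(I,S)\le b$ and $d(O,S)\le3b$ surely, and
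$$\Pr[d(I,S)>1]\le\tfrac2q,\qquad\Pr[d(O,S)>s]\le\tfrac2q,\qquad\Pr[d(O,S)>sb]\le(1-\kappa)^m.$$
- *No:* Every $S$ with $|S|\le k+\delta N/q$ satisfies
$$\Pr[d(I,S)\ge2b]\ge\frac{\delta}{mq^{\xi}}\qquad\text{or}\qquad\Pr[d(O,S)\ge3b]\ge\frac\delta q.$$

The number $N$ is polynomially bounded, and it can be made to exceed any prescribed polynomial in the size of the source instance.

For $q\approx b^p$ and small $\xi$, the two alternatives correspond to the ratios $2b$ and $3/(2b-1)$. They are equal at $b^*=(1+\sqrt{13})/4$.

**Theorem 9.** Assume SSEH. Let $1<b_0\le b^*$ and $\varepsilon>0$. For all sufficiently large $p$ it is NP-hard to achieve ratio $2b_0-\varepsilon$, even for $n=1$ and with $(1+b_0^{-p})k$ centers. In particular, ratio $(1+\sqrt{13})/2-\varepsilon$ is NP-hard with $k$ centers.

For small $p$ we use the same instances with $b$ close to $1$ and with many independent points.

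**Theorem 10.** Assume SSEH. For every $p\ge1$ there is $\varepsilon_p>0$ such that it is NP-hard to achieve ratio $2+\varepsilon_p$ for the probabilistic $k$-center problem.

## 4 Conclusion and open problems

Let $\rho(p)$ be the infimum of the ratios achievable in randomized polynomial time. Under SSEH and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, we showed that $\rho(p)>2$ for all $p$, and that
$$\frac{1+\sqrt{13}}2\le\liminf_{p\to\infty}\rho(p)\le\limsup_{p\to\infty}\rho(p)\le2.98.$$
The displayed bounds also hold for $(k,p)$-clustering. Its approximability therefore does not converge to that of $k$-center, although its objective does.

The main open problem is the exact limit, together with the value of $\rho(1)$. It would also be interesting to base the lower bounds on $\mathrm P\ne\mathrm{NP}$ alone, and to decide whether ratio $2$ is achievable in Euclidean space.

## A Omitted proofs

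### Proof of Lemma 2

The second claim follows by taking expectations in
$$\max_id(X_i,S)^p\le\tau^p+\sum_id(X_i,S)^p\,\mathbf 1[d(X_i,S)>\tau].$$

For the first claim, let $S^*$ be optimal, $D_i=d(X_i,S^*)$ and $T=2^{1/p}\,\mathrm{OPT}$. By Markov's inequality, $\Pr[\max_iD_i>T]\le1/2$. This also holds if $\mathrm{OPT}=0$. The events that $i$ is the only index with $D_i>T$ are disjoint. Hence, by independence,
$$\mathrm{OPT}^p\ge\sum_i\mathbb E\big[D_i^p\mathbf 1[D_i>T]\big]\Pr[D_j\le T\ \forall j\ne i]\ge\tfrac12\mathrm{LP}(T).$$
Thus $\Lambda\le T^p+\mathrm{LP}(T)\le4\,\mathrm{OPT}^p$. ∎

### Proof of Theorem 3

Let $t_v^p=\max\{T^p,2\Lambda_v/\eta\}$. By Markov's inequality, the closed ball of radius $t_v$ around $v$ has $y$-mass at least $1-\eta/2$. Process the points by increasing $t_v$, and open $v$ unless an open center lies within distance $2t_v$.

The balls of the open centers are disjoint, so there are at most $k/(1-\eta/2)\le(1+\eta)k$ of them. Lemma 2 with $\tau=2T$ bounds the cost by $2^p(\Lambda+2\Lambda/\eta)\le2^p(12/\eta)\mathrm{OPT}^p$. ∎

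### Proof of Lemma 4

Represent each $f\in V$ by the interval $[0,y_f]$, and let $h\in H$ *claim* the subinterval $[0,x_{hf}]$. Cut at all endpoints. On each piece of positive length with $j$ claimants, form $\lfloor j/2\rfloor$ disjoint pairs of claimants. Each pair will give one move, whose weight is the length of the piece.

The claims have total length $|H|$, and the pieces have total length at most $k$. Since $\lfloor j/2\rfloor\ge(j-1)/2$, property (a) follows.

Fix a pair $\{h,i\}$ on a piece of $f$. Write $d_h=d(h,f)$, $d_i=d(i,f)$ and $D=d(h,i)\le d_h+d_i$. Except in Case 3, we set $z_M(j)=d_j/r_j$ for each closed center $j$.

Two observations will be used repeatedly. A merge has $R=zr_h$, so it satisfies (b) whenever $z\ge\theta$, because $1+2/\theta\le\alpha$ and $1+\alpha/\theta\le L$. Also, $z\ge1$ and $R\le\beta zr_h$ imply the inequality in (c), because $\beta\le\alpha G$.

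**Case 1: both centers are primary.** The first test of the later one gives $D>\alpha r$, where $r=\max\{r_h,r_i\}$.

Suppose one of them, say $h$, satisfies $D+2r_h\le\alpha d_h$. Then we close only $h$. We have $R=D\le(\alpha z-2)r_h$ and $z\ge1+2/\alpha>1.67$. The remaining inequality of (b) follows from $(L-\alpha)z\ge\alpha-2$.

Otherwise we merge the two centers at $f$. Now $\alpha d_i<D+2r_i$, and so
$$d_h\ge D-d_i>(\alpha-1-2/\alpha)\,r\ge1.3088\,r.$$
The same bound holds for $d_i$, which gives (b). Moreover,
$$(\alpha-1)d_i<d_h+2r_i\le(1+2/1.3088)\,d_h,$$
so $d_i\le1.28\,d_h$. By symmetry this proves (d).

**Case 2: both centers are secondary.** The later one violated (B1), so $D>2\max\{r_h,r_i\}$. Say $d_h\ge d_i$. We close only $h$. Then $z>1$ and $R\le2zr_h$, which gives (c).

In the remaining cases, $h$ is secondary and $i$ is primary. Call $i$ *near* to $h$ if $i$ was opened before $h$ and $D\le Lr_h$.

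**Case 3: $i$ is near to $h$.** Since $h$ violated (B1)–(B3), at most two primary centers are near to $h$, and
$$r_i<1.15\,r_h,\qquad D>r_h+\max\{r_h,r_i\}.$$
We close only $h$ and set
$$z=\max\Big\{\frac{d_h}{r_h},\frac{d_i}{\max\{r_h,r_i\}}\Big\}.$$
Then $D\le z(r_h+\max\{r_h,r_i\})$. This shows $z>1$ and $R=D\le\beta zr_h$, which gives (c).

**Case 4: $i$ is not near to $h$.** Let $u=\max\{r_h,r_i/G\}$. We claim that $D>Lu$. If $i$ was opened before $h$, then $u=r_h$, and the claim holds by the definition of near. Otherwise $r_i=Gu$, and the first test of $i$ gives
$$D>\alpha r_i-\beta r_h\ge(\alpha G-\beta)u\ge Lu.$$
We distinguish three subcases.

*If $d_h\le r_h$, we close only $i$.* Here $d_i>(L-1)u\ge\theta Gu\ge\theta r_i$ and $D\le d_i+u$. We have
$$1+2G=4.88\le(\alpha-1)(L-1),\qquad1+\alpha G=6.7812\le(L-1)^2.$$
Therefore $D+2r_i\le\alpha d_i$ and $D+\alpha r_i\le Ld_i$, which is (b).

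*If $d_h>r_h$ and $d_i\ge\theta r_i$, we merge at $f$.* Properties (b) and (c) follow from the two observations.

*If $d_h>r_h$ and $d_i<\theta r_i$, we close only $h$.* Here $d_i<\theta Gu$ and $d_h>(L-\theta G)u=1.2632\,u$. Thus $z>1.26$ and
$$R\le\frac{L}{L-\theta G}\,d_h\le2.874\,zr_h.$$
For $z\ge1.26$ we have $2.874z\le2.15+5.7812(z-1)$, which is (c).

It remains to prove (e). Whenever $z_M(h)=d_h/r_h$, we have shown that $d_h>r_h\ge T$. On each piece, $h$ belongs to at most one pair. These moves therefore contribute at most $\Lambda_h/r_h^p=10^{-4}c_h$.

The only other moves closing $h$ come from Case 3, and they are of the second kind. They have $z=d_i/\max\{r_h,r_i\}$ with $d_i>r_i\ge T$. Each of the at most two near centers $i$ contributes at most $\Lambda_i/r_i^p\le10^{-4}$. ∎

### Proof of Lemma 5

Let $h$ be the server of $v$, and let $r=r_v\ge r_h$. By Lemma 4(e), every center $j$ satisfies
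$$\sum_{M\text{ closes }j}\pi_Mz_M(j)^p\le\begin{cases}c_j&\text{if the first kind is chosen,}\\1&\text{if the second kind is chosen.}\end{cases}\tag{1}$$
Suppose an applied move $M$ closes $h$, and write $z=z_M(h)$.

If $h$ is secondary, then $r\ge Gr_h>T$, so $r=\sigma_v$. Lemma 4(c) gives
$$d(v,S)\le\alpha r-\beta r_h+R_M(h)\le\alpha r+\alpha G(z-1)r_h\le\alpha zr.$$
By (1), $\mathbb E[Y_v]\le(\alpha\sigma_v)^p$.

Now let $h$ be primary. We may assume that the first kind is chosen, since otherwise $Y_v=0$. After its second test, $v$ satisfies one of (B1)–(B3). If $v$ became secondary, then $v$ itself witnesses (B1). So one of the following cases applies, and the case does not depend on the sample.

**Case 1: $d(v,h)\le2r$.** By Lemma 4(b), $d(v,S)\le2r+(\alpha z-2)r=\alpha zr$. Thus
$$\mathbb E[Y_v]\le(\alpha r)^pc_h\le(\alpha r)^pc_v=(\alpha\sigma_v)^p.$$

**Case 2: (B1) holds for a primary center other than $h$, or (B2) or (B3) holds.** For each move $M$ closing $h$, we fix a primary center $i=i(M)\ne h$ with $d(v,i)\le Lr$. For (B1) and (B2) we take the witness. In the case of (B1), note that $r_i\le Gr$ and $1+G\le L$. For (B3) we take one of the three centers that $M$ does not close.

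If $i$ remains open, then $d(v,S)\le Lr\le\alpha\theta r\le\alpha zr$.

If $M$ itself closes $i$, then Lemma 4(d) applies. Under (B1), both $r$ and $r_i$ are at most $zr/1.3088$, so
$$d(v,S)\le r+\max\{r,r_i\}+R_M(i)\le(2/1.3088+1.28)\,zr\le\alpha zr.$$
Under (B2), we have $R_M(h)\ge1.3088\cdot1.15\,r\ge\frac{\alpha}{\alpha-1}r$, so
$$d(v,S)\le\alpha r+R_M(h)\le\alpha R_M(h)\le\alpha zr.$$

Finally, suppose a different move $M'$ closes $i$. Then $z'=z_{M'}(i)\ge\theta$, and Lemma 4(b) gives
$$d(v,S)\le\alpha r+(Lz-\alpha)r=Lzr\le\alpha zz'r.$$

Let $\chi_M$ indicate that $M$ is sampled. We have shown that
$$Y_v\le(\alpha r)^p\sum_{M\text{ closes }h}\chi_Mz_M(h)^p\Big(1+\sum_{M'\ne M\text{ closes }i(M)}\chi_{M'}z_{M'}(i(M))^p\Big).\tag{2}$$
By independence and (1), the right-hand side has expectation at most $2(\alpha r)^pc_h\le2(\alpha\sigma_v)^p$.

**Case 3: (B1) holds for a secondary center $i$.** The order of the tests gives $\sigma_i\le\sigma_v$. Hence $r_i\le r$ and $d(v,i)\le2r$.

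If $i$ remains open, then $d(v,S)\le\alpha zr$. Otherwise $i$ is closed by a move $M'$. With $z'=z_{M'}(i)$, Lemma 4(c) gives $d(v,S)\le(2+z')r$.

- For $M'\ne M$ we use $2+z'\le3z'\le\alpha zz'$.
- For $M'=M$ we use $2+z'\le(2/\theta+1)\max\{z,z'\}\le\alpha\max\{z,z'\}$.

So (2) holds with $i(M)=i$ and the additional term $(\alpha r)^p\sum_{M'\text{ closes }i}\chi_{M'}z_{M'}(i)^p$. This term has expectation at most $(\alpha r)^pc_i\le(\alpha\sigma_v)^p$. ∎

### Proof of Theorem 6

We first bound the number of centers. Assume $e=|H|-k\ge1$. By Lemma 4(a), the chosen kind has weight at least $e/4$. The expected number $\mu$ of sampled moves is therefore at least $20e$. By Chebyshev's inequality, fewer than $\mu/2$ moves are sampled with probability at most $4/\mu\le1/5$.

By Lemma 4(e), a sampled move is discarded with conditional probability at most $2\cdot80\cdot3\cdot10^{-4}<1/20$. By Markov's inequality, more than $\mu/4$ moves are discarded with probability at most $1/5$.

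So with probability at least $3/5$, we apply at least $\mu/4\ge e$ moves. They close disjoint sets of centers, and each closes one more center than it opens. In this event $|S|\le k$.

We now bound the cost. If the server of $v$ stays open, then $d(v,S)\le\alpha\max\{T,\sigma_v\}$. Hence
$$d(v,S)^p\,\mathbf 1[d(v,S)>\alpha T]\le(\alpha\sigma_v)^p+Y_v.$$
Lemmas 2 and 5 give
$$\mathbb E[\operatorname{cost}_p(S)]\le\alpha^p\Big(T^p+4\sum_vw_v\sigma_v^p\Big)\le4(1+4\cdot10^4)\,\alpha^p\,\mathrm{OPT}^p.$$
The cost exceeds five times this bound with probability at most $1/5$. A union bound completes the proof. ∎

### Proof of Lemma 7

For a weighted graph on a vertex set $W$, let $P$ be the random walk operator and $\mu$ its stationary measure. Inner products are taken in $L_2(\mu)$. We use the following statement.

> Under SSEH there is an absolute $c\in(0,1]$ such that for all integers $q\ge2$ and all $\gamma>0$ it is NP-hard to distinguish these cases.
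>
> *Yes:* Some $Z\subseteq W$ has $\mu(Z)=1/q$ and $\langle\mathbf 1_Z,P\mathbf 1_Z\rangle\ge\mu(Z)/2$.
>
> *No:* Every $Z\subseteq W$ has $\langle\mathbf 1_Z,P\mathbf 1_Z\rangle\le\mu(Z)^{1+c}+\gamma$.

This is [21, Theorem 3.5] with its parameter $\varepsilon$ fixed to a small absolute constant. The No case is stated there in terms of Gaussian noise stability at correlation $\varrho=1-\varepsilon/2$. That quantity is at most $\mu(Z)^{2/(1+\varrho)}$ by hypercontractivity.

Let $t\ge2$ be even with $(\xi/2)(1+c/2)^t\ge3$. Put
$$\beta_i=q^{-(\xi/2)(1+c/2)^i},\qquad\gamma=\beta_t^2,\qquad\tau'=\tau/(t+1).$$
Choose $\kappa\le2^{-t-2}$, depending only on $\xi$, so small that $q\ge(2/\tau)^{1/\kappa}$ implies $q^{\xi c/4}\ge5/\tau'^3$.

Let $J=q^3|W|$. The set $U$ consists of $\lceil J\mu(v)\rceil$ copies of each $v\in W$, so $J\le|U|\le2J$. For a copy $u$ of $v$, the distribution $\nu_u$ walks $t$ steps from $v$ and returns a uniformly random copy of the endpoint.

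*Yes case.* Since $t$ is even, Jensen's inequality for the spectral measure of $\mathbf 1_Z$ gives $\langle\mathbf 1_Z,P^t\mathbf 1_Z\rangle\ge2^{-t}/q$. Therefore
$$Z'=\{v\in Z:P^t\mathbf 1_Z(v)\ge2^{-t-1}\}$$
has measure at least $2^{-t-1}/q$. Let $A$ and $B$ be the sets of copies of $Z'$ and $Z$. Then $|A|\ge2^{-t-1}J/q\ge\kappa|U|/q$ and $|B|\le J/q+|W|\le2|U|/q$. Also $\nu_u(B)\ge\kappa$ for $u\in A$.

*No case.* Let $\bar\varphi(v)$ be the average of $\varphi$ over the copies of $v$. Its $\mu$-mean is at most $2q^{-\xi}$. Define
$$Z_0=\{\bar\varphi\ge\tau'\},\qquad Z_{i+1}=\{P\mathbf 1_{Z_i}\ge\tau'\}.$$
By induction, $P^i\bar\varphi\le\mathbf 1_{Z_i}+(i+1)\tau'$ pointwise.

We claim that $\mu(Z_i)\le\beta_i$ for $i\le t$. For $i=0$ this is Markov's inequality. Assuming it for $i$, Markov's inequality gives $\mu(Z_i\cup Z_{i+1})\le2\beta_i/\tau'$. Applying the No case to this union yields
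$$\tau'\mu(Z_{i+1})\le\langle\mathbf 1_{Z_{i+1}},P\mathbf 1_{Z_i}\rangle\le(2\beta_i/\tau')^{1+c}+\gamma\le5\beta_i^{1+c}/\tau'^2.$$
Hence $\mu(Z_{i+1})\le\beta_i^{1+c/2}=\beta_{i+1}$.

Every $u$ with $\mathbb E_{\nu_u}[\varphi]>\tau$ is a copy of a vertex of $Z_t$. There are at most $Jq^{-3}+|W|\le|U|/q^2$ such copies. ∎

### Proof of Lemma 8

Vertex cover in graphs of bounded degree has a constant NP-hard gap [18, 1]. Since each uncovered edge can be repaired by one extra vertex, there is an absolute $\eta\in(0,1/4)$ such that, given a graph $\Gamma$ and an integer $g$, it is NP-hard to distinguish these cases.

- $\Gamma$ has a vertex cover of size $g$.
- Every set of at most $(1+3\eta)g$ vertices leaves at least an $\eta$ fraction of the edges uncovered.

By taking disjoint copies in the original gap problem, we may make $g$ as large as any prescribed polynomial.

From the same SAT formula, produce $(\Gamma,g)$ and an instance of Lemma 7 with $\tau=1/(2m)$. Set
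$$a=\lceil(1+\eta)g\rceil,\quad N=a|U|,\quad\ell=\Big\lfloor\frac{\eta\kappa g}4\Big\rfloor,\quad\Delta=\Big\lfloor\frac{\eta\kappa g|U|}{2q}\Big\rfloor,\quad k=N-\Delta,\quad\delta=\frac{\eta^3\kappa}{64}.$$
For large $g$ we have $a\le(1+2\eta)g$, $\ell\ge\eta\kappa a/16$ and $\Delta\ge\eta\kappa N/(8q)$.

**Construction.** We build a graph with edge lengths.

- The *relays* are the elements of $F=U\times\{1,\dots,\ell\}$.
- Each $u\in U$ has a *block* with $a$ *anchors*, and with one *hub* for each vertex of $\Gamma$.
- Each anchor has one *inner point* for each edge of $\Gamma$. This point is joined to the anchor with length $1$, and to the two corresponding hubs of the block with length $b$.
- Each anchor has one *outer point* for each tuple in $F^m$. This point is joined to the anchor with length $s$, and to the relays of the tuple with length $sb$.

The metric is the shortest path distance, truncated at $6$. The point $I$ is a uniformly random inner point. To draw $O$, choose a uniformly random anchor, say in block $u$. Then draw $m$ independent relays, each with first coordinate from $\nu_u$ and uniform second coordinate, and take the corresponding outer point. Since $m$ is constant, the instance has polynomial size.

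**Yes case.** Open all anchors of the blocks outside $A$. In each block of $A$, open the $g$ hubs of a vertex cover. Also open the relays in $B\times\{1,\dots,\ell\}$. The number of centers is at most
$$N-\eta g|A|+\ell|B|\le N-\eta\kappa g|U|/(2q)\le k.$$

The blocks of $A$ form at most a $2/q$ fraction of all blocks. Outside them, inner and outer points are within distance $1$ and $s$ of a center, respectively.

Inside them, inner points are within distance $b$ of an open hub, and outer points are within distance $s+1+b=3b$ of one. An outer point drawn from such a block is adjacent to an open relay with probability at least $1-(1-\kappa)^m$.

**No case.** Let $|S|\le k+\delta N/q\le N-\Delta/2$, and suppose that
$$\omega:=\Pr[d(I,S)\ge2b]<\frac{\delta}{mq^\xi}.$$
Call an anchor *held* if $S$ contains it or one of its inner points. In block $u$, let $n_u$ count the anchors that are not held, and let $o_u$ count the hubs and outer points in $S$. Let $Q$ be the total number of hubs, outer points and relays in $S$. From $\sum_u(a-n_u)+Q\le|S|\le N$ we get $Q\le\sum_un_u$.

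*Step 1: $Q$ is small.* Consider an inner point whose anchor is not held and whose two hubs are not in $S$. A path from it to $S$ must do one of the following:

- continue beyond one of these hubs, which costs at least $2b$;
- pass through the anchor to an outer point, which costs at least $1+s=2b$;
- continue beyond another inner point of the anchor, which costs at least $2+b\ge2b$.

So this inner point has distance at least $2b$ from $S$.

If $o_u\le(1+3\eta)g$, this applies to at least an $\eta$ fraction of the inner points of each anchor in block $u$ that is not held. Such blocks contribute at most $\omega N/\eta$ to $\sum_un_u$. Every other block has $n_u\le a\le(1-\eta/2)o_u$. Therefore $Q\le\omega N/\eta+(1-\eta/2)Q$, that is,
$$Q\le2\omega N/\eta^2.$$

*Step 2: few relays are useful.* Call a relay *touched* if it is in $S$ or adjacent to a point of $S$. At most $mQ$ relays are touched. Let $\varphi(u)$ be the touched fraction of $\{u\}\times\{1,\dots,\ell\}$. Its average is at most
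$$\frac{mQ}{\ell|U|}\le\frac{32m\omega}{\eta^3\kappa}\le q^{-\xi}.$$
By Lemma 7, all but $N/q^2$ anchors lie in blocks with $\mathbb E_{\nu_u}[\varphi]\le1/(2m)$. An outer point drawn at such an anchor has no touched relay with probability at least $1/2$.

*Step 3: many outer points are far.* Call an anchor *empty* if $S$ contains neither it nor any of its inner or outer points. At least $N-|S|\ge\Delta/2$ anchors are empty.

Consider an outer point of an empty anchor that has no touched relay. A path from it to $S$ must do one of the following:

- pass through one of its relays and beyond the next outer point, which costs at least $2sb+s$;
- pass through the anchor and beyond another outer point, which costs at least $2s+sb$;
- pass through the anchor and beyond an inner point, which costs at least $s+1+b$.

Since $s=2b-1\ge b$, each of these lengths is at least $3b$. Using $q\ge1/\delta$, we conclude that
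$$\Pr[d(O,S)\ge3b]\ge\frac12\Big(\frac{\eta\kappa}{16q}-\frac1{q^2}\Big)\ge\frac\delta q.\qquad∎$$

### Proof of Theorem 9

Choose a rational $b\in(1,b_0)$ and $\xi>0$ with $2b^{1-\xi}>2b_0-\varepsilon$. Since $b\le b^*$, we have $3/s\ge2b$. Set $q=\lceil b^p\rceil$ and $m=\lceil2p/\kappa\rceil$, so that $(1-\kappa)^m(3b)^p\le1$. For large $p$, Lemma 8 applies and $b_0^{-p}k\le\delta N/q$.

Let the single random point equal $I$ with probability $1/2$, equal $O$ with probability $s^{-p}/2$, and be absent otherwise. Then
$$2\operatorname{cost}_p(S)=\mathbb E[d(I,S)^p]+s^{-p}\,\mathbb E[d(O,S)^p].$$

In the Yes case, some set of at most $k$ centers makes this at most $(1+2)+(1+2+1)=7$.

In the No case, every set of at most $(1+b_0^{-p})k$ centers makes it at least
$$\min\Big\{\frac{\delta(2b)^p}{mq^\xi},\ \frac\delta q\Big(\frac{3b}s\Big)^p\Big\}\ge\frac{\delta(2b)^p}{2mq^\xi},$$
where we used $q\le2b^p$.

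The $p$-th root of the quotient of the two bounds tends to $2b^{1-\xi}>2b_0-\varepsilon$. ∎

### Proof of Theorem 10

Fix $p$, and take $\kappa,\delta$ from Lemma 8 with $\xi=1/2$. Let
$$m=\lceil(2p+2\ln q)/\kappa\rceil,\qquad K=\lceil m\sqrt q/\delta\rceil.$$
Choose the constant $q$ so large that $q\ge\max\{200/\delta,\,20K,\,(4m)^{1/\kappa}\}$. Choose a rational $b>1$ such that $\zeta=b^p-1$ lies between $\delta/(200q)$ and $\delta/(100q)$. Then $(1-\kappa)^m(3b)^p\le q^{-2}\le\zeta$.

On the space of Lemma 8, take $K$ independent copies of $I$. Add one further independent point that is distributed as $O$ with probability $1/100$ and is absent otherwise.

We attach a second component that forces distance $2$ in the No case. SSEH implies the Unique Games Conjecture [20]. By [13], for $\varepsilon=\delta/(16q)$ it is then NP-hard to distinguish whether a graph on $n'$ vertices has a vertex cover of size at most $(1/2+\varepsilon)n'$, or only vertex covers of size at least $(1-\varepsilon)n'$.

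Produce such a graph from the same SAT formula. By making $N$ large and taking disjoint copies, we may assume $4N\le n'\le8N$. Subdivide each edge into two edges of length $1$, and put a deterministic input point at each subdivision vertex. Truncate distances at $6$, and place the two components at distance $6$ from each other. The budget is $k+k'$, where $k'=\lfloor(1/2+\varepsilon)n'\rfloor$.

*Yes case.* Open a vertex cover together with the set from Lemma 8. Since $s\le b^2$, we have $(sb)^p-1\le(1+\zeta)^3-1\le7\zeta$. The inequality $\max_iD_i^p\le1+\sum_i\max\{D_i^p-1,0\}$ bounds the cost by
$$1+\frac{2K\zeta}q+\frac{7\zeta+\zeta}{100}\le1+\frac\zeta4.$$

*No case.* We show that every $S$ with $|S|\le k+k'$ costs at least $2^p(1+\zeta/2)$. This is clear if a deterministic point has distance at least $3$ from $S$, so assume that none does.

Let $S'$ be the part of $S$ in the second component. Replacing each subdivision vertex in $S'$ by both endpoints of its edge gives a vertex cover. Hence
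$$|S'|\ge(1-\varepsilon)n'/2\ge k'-2\varepsilon n'\ge k'-\delta N/q.$$
So the No case of Lemma 8 applies to $S\setminus S'$.

Suppose all deterministic points had distance less than $2$ from $S$. Then replacing each subdivision vertex in $S'$ by just one endpoint would give a vertex cover of size at most
$$k+k'\le(3/4+\varepsilon)n'<(1-\varepsilon)n',$$
a contradiction. So the maximum distance is surely at least $2$.

Under the first alternative of Lemma 8, one of the $K$ copies of $I$ has distance at least $2b$ with probability at least $1-1/e>1/2$. The cost is then at least $2^p(1+\zeta/2)$.

Under the second alternative, the cost is at least
$$2^p+\frac{\delta}{100q}(3^p-2^p)\ge2^p(1+\zeta/2).$$

Thus every ratio below $2\big((1+\zeta/2)/(1+\zeta/4)\big)^{1/p}$ is NP-hard, and this number exceeds $2$. ∎
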